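\documentclass[a4paper,10pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ra}{\rightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\gen}[1]{\left\langle #1\right\rangle}
\newcommand{\set}[1]{\left\{ #1 \right\}}
\DeclareMathOperator{\cd}{cd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Real surfaces of degree $d$ with asymptotically $13d^3/48$ solitary nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Let $\varphi$ be a Zolotarev rational function of degree $m$ and suitable modulus. We
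  exhibit an ellipsoid in the space of real binary cubics and determine the singular points
  of its pull-back by the third symmetric power of $\varphi$. This is a real surface of
  degree $d=2m$ in $\pp^3$ whose singularities are $2m^2(m-1)+\binom{m-1}{3}$ solitary
  nodes. The asymptotic lower bound $d^3/4$ of E.~Brugall\'e and O.~Labs for the maximal
  number of solitary nodes is thereby raised to $13d^3/48$.
\end{abstract}

\section{Introduction}

The question of how many nodes a surface of degree $d$ in $\pp^3$ can have goes back to the
nineteenth century. Up to terms of lower order, Y.~Miyaoka bounded this number by
$\frac49d^3$ in \cite{Miy84}, and S.~Chmutov found surfaces with $\frac5{12}d^3$ nodes in
\cite{Chm92}. S.~Breske, O.~Labs and D.~van~Straten later showed that all the nodes in
Chmutov's construction can be made real (see \cite{BreLabStr08}).

A real node is either the vertex of a real cone or an isolated point of the real surface.
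Nodes of the second kind are called solitary, and they are much harder to produce. They
appear as the non-degenerate zeros of non-negative forms (cf.~\cite{ChoLamRez80}). They are
also limits of spherical components, so that counting them is a singular counterpart of the
question on the number of components in Hilbert's sixteenth problem
(cf.~\cite{Bih03,Bru06}).

The maximal number $\sigma(d)$ of solitary nodes on a real surface of degree $d$ was studied
by E.~Brugall\'e and O.~Labs in \cite{BruLab09}, where they prove that
\begin{displaymath}
  \frac14d^3+o(d^3)\leq\sigma(d)\leq\frac5{12}d^3+o(d^3).
\end{displaymath}
The upper bound comes from the topology of smooth real surfaces. The lower bound is obtained
by adapting Chmutov's method, that is, from affine equations of the form $g(x,y)=h(z)$.
Equations of this form cannot give a better constant (see Remark~\ref{rem:separated}), and as
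far as we know the constant $\frac14$ has not been improved by any other means.

Here we show that $\frac14$ is not the true constant. For every even degree $d=2m$ we
construct a real surface with exactly
\begin{displaymath}
  2m^2(m-1)+\binom{m-1}{3}=\frac{13}{48}d^3-\frac34d^2+\frac{11}{12}d-1
\end{displaymath}
solitary nodes and no other singular point, real or complex (Theorem~\ref{thm:main}). It
follows that $\sigma(d)\geq\frac{13}{48}d^3-O(d^2)$ in all degrees. This falls short of
determining the asymptotics of $\sigma(d)$: the interval between $\frac{13}{48}$ and
$\frac5{12}$ remains open.

We create the nodes by pulling back a surface under a finite map whose branch locus it
touches. This principle is classical and goes back to B.~Segre (\cite{Seg52}). The maps are
not new either. They are symmetric powers of rational functions, introduced in complex
dynamics by T.~Ueda (\cite{Ued93}), and the rational functions are those of E.~Zolotarev
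(see \cite{Akh90}). The work lies in the choice of the surface. Ours is an ellipsoid
inscribed in the convex body of cubics that do not change sign on an arc $I$ of the real
projective line. At the same time it is circumscribed about the set of cubics with three
roots on a second arc $J$. Convexity makes all the resulting nodes solitary. The contacts of
the first kind give $\frac14d^3$ of them and those of the second kind give the remaining
$\frac1{48}d^3$.

\section{Preliminaries}

\begin{definition}
  A singular point of a surface in a smooth threefold is a \emph{node} if the Hessian of a
  local equation is non-degenerate there. A real node of a real surface is \emph{solitary}
  if this Hessian is definite. We write $\sigma(d)$ for the maximal number of solitary nodes
  on a real surface of degree $d$ in $\pp^3$.
\end{definition}

\begin{remark}
  \label{rem:separated}
  An affine surface $g(x,y)=h(z)$ of degree $d$ has at most $d^2(d-1)/4$ solitary nodes
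  (cf.~\cite{BruLab09}). Indeed, each of them lies over a non-degenerate local extremum of
  $g$, and at most $d/2$ lie over the same one. These extrema persist when $g$ is replaced by
  a nearby generic polynomial of degree $d$. Such a polynomial has at most $(d-1)^2$ critical
  points, and the total index of its gradient is at most $d-1$. Hence it has at most
  $d(d-1)/2$ extrema.
\end{remark}

Let $V_k$ be the space of complex binary forms of degree $k$, written as polynomials of
degree at most $k$ in a variable $t$. We identify $\pp^3$ with $\pp(V_3)$, with its usual
real structure. We put $\ell_s=t-s$ for finite $s$ and $\ell_\infty=1$, regarded as elements
of $V_1$. Thus
\begin{displaymath}
  H_s:=\ell_sV_2\subset V_3
\end{displaymath}
is the hyperplane of cubics vanishing at $s\in\pp^1$. The map
\begin{displaymath}
  \mu:(\pp^1)^3\ra\pp^3,\qquad \mu(x_1,x_2,x_3)=[\ell_{x_1}\ell_{x_2}\ell_{x_3}]
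\end{displaymath}
is the quotient by the symmetric group. It is defined over $\rr$, and its differential is
invertible exactly at the points with three distinct coordinates.

Let $\varphi=A/B$ be a real rational function of degree $m\geq1$, where $A$ and $B$ are
coprime real binary forms of degree $m$. For $p\in V_3$, let $\Phi(p)$ be the resultant of
the binary forms $p$ and $tB-A$, where $t$ is treated as a parameter. If $y_1,y_2,y_3$ are
the roots of $p$, then $\Phi(p)$ is a non-zero multiple of $\prod_i(tB(y_i)-A(y_i))$. So
$\Phi(p)$ belongs to $V_3$ and has roots $\varphi(y_1),\varphi(y_2),\varphi(y_3)$. Its
coefficients are real forms of degree $m$ in those of $p$. The induced endomorphism of
$\pp^3$ is the third symmetric power of $\varphi$.

Let now $Q$ be a real quadratic form on $V_3$, with bilinear form $\gen{-,-}$. We set
\begin{displaymath}
  F(x_1,x_2,x_3):=Q(\ell_{x_1}\ell_{x_2}\ell_{x_3}),
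\end{displaymath}
which we regard as a symmetric form of degree $(2,2,2)$ on $(\pp^1)^3$. We write
$\partial_j$ for the derivative with respect to a local coordinate on the $j$-th factor. If
$p=\ell_{x_1}\ell_{x_2}\ell_{x_3}$, then $p$ and $\partial_jp$ span $(p/\ell_{x_j})V_1$, so
that
\begin{equation}
  \label{eq:crit}
  F(x)=\partial_jF(x)=0\quad\Longleftrightarrow\quad p\perp(p/\ell_{x_j})V_1.
\end{equation}
The pair $(Q,\varphi)$ defines two real surfaces
\begin{equation}
  \label{eq:surfaces}
  X=\set{Q\circ\Phi=0}\subset\pp^3,\qquad
  Y=\set{F(\varphi(y_1),\varphi(y_2),\varphi(y_3))=0}\subset(\pp^1)^3.
\end{equation}
The equation of $X$ has degree $2m$, and its pull-back by $\mu$ is an equation of $Y$.

\begin{lemma}
  \label{lem:descent}
  Suppose that all the singular points of $Y$ are solitary nodes. Then the same holds for
  $X$, and the singular points of $X$ are the images of those singular points of $Y$ that
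  have three distinct coordinates.
\end{lemma}
\begin{proof}
  If $X$ is singular at $\mu(y)$, then $Y$ is singular at $y$ and its Hessian is the
  pull-back of the Hessian of $X$ by $d\mu$. As the former is non-degenerate, $d\mu$ is
  invertible at $y$, so the coordinates of $y$ are distinct. Conversely, at a real point with
  distinct coordinates $\mu$ is a real local isomorphism, and it takes a solitary node of $Y$
  to a solitary node of $X$.
\end{proof}

\section{Functions on the projective line}

For $0<\eps<1$ we consider the two disjoint closed arcs
\begin{displaymath}
  I=\set{x\in\rr:|x|\geq1}\cup\set{\infty},\qquad J=[-\eps,\eps]
\end{displaymath}
of the real projective line. We need rational functions that cover both arcs as often as
their degree allows. They are Zolotarev's functions, and we include their classical
construction (cf.~\cite{Akh90}).

\begin{proposition}
  \label{prop:zolotarev}
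  For every $m\geq1$ there is a real rational function $\varphi$ of degree $m$ such that
  \begin{enumerate}
  \item every interior point of $I$ or $J$ has $m$ distinct real preimages;
  \item $\varphi$ has $2m-2$ critical points, all of them real. In a suitable real local
    coordinate $\xi$, we have $\varphi=\pm(1+\xi^2)$ at $m-1$ of them and
    $\varphi=\pm(\eps-\xi^2)$ at the other $m-1$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Let $\cd$ be the Jacobi elliptic function of modulus $\eps$, with quarter periods $K$ and
  $iK'$. It is even, of order $2$, with periods $4K$ and $2iK'$. It decreases from $1$ to
  $-1$ on $[0,2K]$, and it satisfies $\cd(u+2K)=-\cd u$ and $\eps\cd(u+iK')=1/\cd u$. Hence,
  for every integer $j$, the function $\eps\cd$ maps the segment $[2jK,2(j+1)K]$
  homeomorphically onto $J$, and the translate of this segment by $iK'$ homeomorphically
  onto $I$.

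  Let $\wp$ be the Weierstrass function with periods $4mK$ and $2iK'$. For this lattice
  $\eps\cd$ is an even elliptic function of order $2m$, so $\eps\cd=\varphi\circ\wp$ with
  $\varphi$ rational of degree $m$. As $\cd$ and $\wp$ are real on the real axis, $\varphi$
  is real. The function $\wp$ maps the boundary of the rectangle with vertices $0$, $2mK$,
  $2mK+iK'$, $iK'$ homeomorphically onto the real projective line, and it is unramified there
  except at the vertices. Each horizontal side consists of $m$ of the above segments, which
  proves the first statement.

  The points $\wp(2jK)$ and $\wp(2jK+iK')$ with $0<j<m$ are $2m-2$ distinct critical points
  of $\varphi$, with values $(-1)^j\eps$ and $(-1)^j$. By the Riemann--Hurwitz formula they
  are simple and there are no others. At nearby real points $\varphi$ takes values in $J$ and
  in $I$ respectively, which gives the local forms.
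\end{proof}

\section{The ellipsoid}

We now choose the quadratic form. It depends on a real parameter $\eta\in[11,12]$, which will
be fixed after Lemma~\ref{lem:cube}.

\medskip
\noindent{\bf Notation.}~We set
\begin{displaymath}
  a=2\eta-7,\qquad b=\eta^2+8,\qquad v=\frac{\eta-8}{\eta+1},\qquad w=\frac{6}{\eta+4},
  \qquad \eps=\sqrt v,
\end{displaymath}
so that
\begin{equation}
  \label{eq:sizes}
  \tfrac14\leq v<\tfrac13<w<\tfrac12\leq\eps<1.
\end{equation}
For $p=p_0+p_1t+p_2t^2+p_3t^3$ we define
\begin{equation}
  \label{eq:Q}
  Q(p):=\frac{p_0^2}{16}+\frac{(p_0+p_2)^2}{a}+\frac{(p_1-\eta p_3)^2}{b}-p_3^2.
\end{equation}
This form has signature $(3,1)$. If $e_1,e_2,e_3$ are the elementary symmetric functions of
$x_1,x_2,x_3$, then
\begin{equation}
  \label{eq:F}
  F=\frac{e_3^2}{16}+\frac{(e_1+e_3)^2}{a}+\frac{(e_2-\eta)^2}{b}-1.
\end{equation}
In particular $F(-x)=F(x)$.

The position of the ellipsoid $Q=0$ with respect to the planes $H_s$ is governed by the
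cubics
\begin{displaymath}
  P_s(t):=16(s^2-1)+(\eta s^3-8s)\,t+\big(16-(2\eta+9)s^2\big)\,t^2+(s^3+\eta s)\,t^3.
\end{displaymath}
They satisfy $P_{-s}(-t)=P_s(t)$, and expanding the products shows that
\begin{align}
  \label{eq:factor}
  \begin{split}
    P_s(s)&=(s^2-1)(s^2-4)^2,\\
    P_1(t)&=(\eta+1)\,(t-1)\,t\,(t-v),\\
    P_2(t)&=2(\eta+4)\,(t-2)^2(t+w).
  \end{split}
\end{align}

\begin{lemma}
  \label{lem:planes}
  For all finite $s$ and all $p\in V_3$ we have
  \begin{equation}
    \label{eq:kernel}
    \gen{P_s,p}=-p(s).
  \end{equation}
  For $s\in\pp^1$, the restriction of $Q$ to $H_s$ is degenerate if and only if
  $s\in\set{\pm1,\pm2}$, and its kernel is then spanned by $P_s$. For $s\in I$ it is positive
  semi-definite on real vectors.
\end{lemma}
\begin{proof}
  The linear forms $p_0$, $p_0+p_2$, $p_1-\eta p_3$ and $p_3$ take at $P_s$ the values
  $16(s^2-1)$, $-as^2$, $-bs$ and $s^3+\eta s$. Therefore
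  \begin{displaymath}
    \gen{P_s,p}=(s^2-1)p_0-s^2(p_0+p_2)-s(p_1-\eta p_3)-(s^3+\eta s)p_3=-p(s).
  \end{displaymath}
  So $H_s=P_s^\perp$ and $Q(P_s)=-(s^2-1)(s^2-4)^2$. The orthogonal of a non-zero vector is
  degenerate exactly when the vector is isotropic, and the vector then spans its kernel. In
  signature $(3,1)$, the orthogonal of a non-zero real vector with $Q\leq0$ is positive
  semi-definite. This proves the lemma for finite $s$. On $H_\infty=\set{p_3=0}$ the form
  \eqref{eq:Q} is positive definite.
\end{proof}

The next two lemmas describe $F$ near the four points of contact $P_{\pm1}$ and $P_{\pm2}$.

\begin{lemma}
  \label{lem:face}
  The function $F(1,x_2,x_3)$ has a non-degenerate minimum with value $0$ at $(0,v)$, and
  $\partial_1F(1,0,v)>0$.
\end{lemma}
\begin{proof}
  Let $p=P_1/(\eta+1)$ and $q=(t-1)(t-x_2)(t-x_3)$. As $p$ lies in the kernel of $Q|_{H_1}$,
  we have $F(1,x_2,x_3)=Q(q-p)$. The difference $q-p$ lies in $H_\infty$, where $Q$ is
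  positive definite. Since $v\neq0$, the map $(x_2,x_3)\mapsto q-p$ is an immersion at
  $(0,v)$, and the first claim follows. By \eqref{eq:kernel},
  \begin{displaymath}
    \partial_1F(1,0,v)=2\gen{p,-t(t-v)}=\frac{2(1-v)}{\eta+1}>0.\qedhere
  \end{displaymath}
\end{proof}

\begin{lemma}
  \label{lem:double}
  The function $F$ has a non-degenerate minimum with value $0$ at $(2,2,-w)$.
\end{lemma}
\begin{proof}
  Let $p=P_2/(2\eta+8)$ and let $q$ be the monic cubic with roots $2+\xi_1$, $2+\xi_2$,
  $-w+\zeta$. As $Q(p)=0$, equation \eqref{eq:kernel} gives
  \begin{displaymath}
    Q(q)=2\gen{p,q}+Q(q-p)=-\frac{q(2)}{\eta+4}+Q(q-p).
  \end{displaymath}
  We have $q(2)=\xi_1\xi_2(2+w-\zeta)$, and to first order $p-q$ equals
  \begin{displaymath}
    r=\theta\,(t-2)(t+w)+\zeta\,(t-2)^2,\qquad \theta=\xi_1+\xi_2.
  \end{displaymath}
  So the Taylor expansion of $F$ starts with the quadratic form
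  \begin{displaymath}
    \kappa(\xi_1-\xi_2)^2+\big(Q(r)-\kappa\theta^2\big),\qquad
    \kappa=\frac{2+w}{4(\eta+4)}=\frac{(2+w)^2}{8\eta+56}.
  \end{displaymath}
  It remains to prove that $Q(r)>\kappa\theta^2$ for real $(\theta,\zeta)\neq(0,0)$. If
  $\theta=0$, this holds because $r$ is a non-zero real element of $H_\infty$.

  Suppose that $\theta\neq0$, and let $P'$ be the derivative of $P_s$ with respect to $s$ at
  $s=2$. By \eqref{eq:kernel}, we have $\gen{P',f}=-f'(2)$ for every $f\in V_3$. Taking
  $f=P_2$ shows that $P'\in H_2$, and taking $f=r$ gives $\gen{P',r}=-(2+w)\theta$. The four
  linear forms in \eqref{eq:Q} take at $P'$ the values $64$, $-4a$, $-b$ and $12+\eta$,
  whence
  \begin{displaymath}
    Q(P')=256+16a+b-(12+\eta)^2=8\eta+8.
  \end{displaymath}
  As $r\in H_2$ and $Q$ is positive semi-definite on $H_2$, the Cauchy--Schwarz inequality
  yields
  \begin{displaymath}
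    Q(r)\geq\frac{(2+w)^2\theta^2}{8\eta+8}>\kappa\theta^2.\qedhere
  \end{displaymath}
\end{proof}

We use the parameter $\eta$ to obtain the contacts of the second kind.

\begin{lemma}
  \label{lem:cube}
  There exists $\eta\in(11,12)$ such that $F$ vanishes at the eight points of
  $\set{\pm\eps}^3$. At each of these points we then have $x_j\,\partial_jF(x)>0$ for
  $j=1,2,3$.
\end{lemma}
\begin{proof}
  As $F$ is symmetric and even, its values at the eight points are
  \begin{align*}
    F_+&=F(\eps,\eps,\eps)=\frac{v^3}{16}+\frac{v(3+v)^2}{a}+\frac{(\eta-3v)^2}{b}-1,\\
    F_-&=F(\eps,\eps,-\eps)=\frac{v^3}{16}+\frac{v(1-v)^2}{a}+\frac{(\eta+v)^2}{b}-1.
  \end{align*}
  Since $1+v=a/(\eta+1)$ and $\eta-v=b/(\eta+1)$, for every $\eta$ we have
  \begin{displaymath}
    F_+-F_-=8v\Big(\frac{1+v}{a}-\frac{\eta-v}{b}\Big)=0.
  \end{displaymath}
  At $\eta=11$ and $\eta=12$ the triple $(a,b,v)$ equals $(15,129,\frac14)$ and
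  $(17,152,\frac4{13})$, and the corresponding values of $F_-$ are
  \begin{displaymath}
    \frac1{1024}+\frac3{320}-\frac{13}{688}<0,\qquad
    \frac{4}{2197}+\frac{324}{37349}-\frac{11}{3211}>0.
  \end{displaymath}
  Hence $F_-$ vanishes for some intermediate $\eta$. For this $\eta$, fix two of the variables
  in $\set{\pm\eps}$. Then $F$ is a quadratic polynomial in the remaining variable $x_j$,
  with roots $\pm\eps$. Its leading coefficient is the value of $Q$ at a non-zero real element
  of $H_\infty$. So it is a positive multiple of $x_j^2-\eps^2$, which proves the last claim.
\end{proof}

\subsection{Singular points of the pull-back}

For the rest of this section $\eta$ is as in Lemma~\ref{lem:cube}. We write
$C=\set{\pm1,\pm\eps}$; this set contains the critical values of the functions of
Proposition~\ref{prop:zolotarev}. We first check that there are no contacts other than those
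found above.

\begin{proposition}
  \label{prop:list}
  Let $x\in(\pp^1)^3$ be a complex zero of $F$.
  \begin{enumerate}
  \item If $\partial_1F=\partial_2F=\partial_3F=0$ at $x$, then $x$ is a permutation of
    $\pm(2,2,-w)$.
  \item If $x_1\in C$ and $\partial_2F=\partial_3F=0$ at $x$, then $x=\pm(1,0,v)$ or
    $x=\pm(1,v,0)$.
  \item If $x_1,x_2\in C$, then $\partial_3F(x)\neq0$.
  \item If $x\in C^3$, then $x\in\set{\pm\eps}^3$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Let $p=\ell_{x_1}\ell_{x_2}\ell_{x_3}$. If $x_2\neq x_3$, then
  $\ell_{x_2}V_1+\ell_{x_3}V_1=V_2$. So \eqref{eq:crit} and Lemma~\ref{lem:planes} have the
  following two consequences.
  \begin{itemize}
  \item[(a)] If $\partial_2F(x)=\partial_3F(x)=0$ and $x_2\neq x_3$, then
    $x_1\in\set{\pm1,\pm2}$ and $p$ is proportional to $P_{x_1}$.
  \item[(b)] If $x$ is real and $x_j\in I$, then $x_j\in\set{\pm1,\pm2}$ and $p$ is
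    proportional to $P_{x_j}$.
  \end{itemize}

  1. If the coordinates of $x$ are distinct, then (a) and the symmetry of $F$ show that
  $P_{x_1}$ has three roots in $\set{\pm1,\pm2}$, contrary to \eqref{eq:factor}. If
  $x_1=x_2\neq x_3$, then by (a) the cubic $P_{x_1}$ has a double root, so $x=\pm(2,2,-w)$.
  If $x=(s,s,s)$, then $s$ is finite by (b), and it is a multiple root of $F(t,t,t)=G(t^2)$,
  where
  \begin{displaymath}
    G(u)=\frac{u^3}{16}+\frac{u(3+u)^2}{a}+\frac{(3u-\eta)^2}{b}-1.
  \end{displaymath}
  This cubic has positive leading coefficient and $G(0)=-8/b<0$. As $(6+\eta)^2>2b$, we also
  have $G(-2)>\frac12-\frac2a>0$. So $G$ has three distinct non-zero roots, and $G(t^2)$ has
  no multiple root.

  2. If $x_2\neq x_3$ the claim follows from (a) and \eqref{eq:factor}. We must therefore
  exclude $x_2=x_3=s$. Here $s$ is finite by (b), and we may assume that $x_1>0$.

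  Let $x_1=1$. As $p$ has a multiple root, it is not proportional to $P_1$. So
  $p^\perp\cap H_1$ has dimension $2$, and by \eqref{eq:crit} it equals $\ell_1\ell_sV_1$. It
  also contains $P_1$. Hence $s$ is a root of $P_1$ and $x$ is real, which contradicts (b).

  Let $x_1=\eps$. Then $s$ is a multiple root of the quartic
  $F(\eps,t,t)=c_4t^4+c_3t^3+\dots$, where by \eqref{eq:F}
  \begin{displaymath}
    c_4=\frac v{16}+\frac va+\frac1b,\qquad c_3=4\eps\Big(\frac1a+\frac1b\Big).
  \end{displaymath}
  By Lemma~\ref{lem:cube}, $\eps$ and $-\eps$ are simple roots of this quartic. Summing the
  roots, we get $s=-c_3/(2c_4)$. It follows from \eqref{eq:sizes} and $a\leq17$ that
  $c_4<\frac1a+\frac1b\leq c_3/2$. So $s$ is real and $s<-1$. Now (b) gives $s=-2$ and
  $\eps=w$, contrary to \eqref{eq:sizes}.

  3 and 4. If $x_1,x_2\in\set{\pm\eps}$, then $F(x_1,x_2,t)$ has the simple roots $\pm\eps$
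  by Lemma~\ref{lem:cube}. Otherwise we may assume that $x_1=\pm1$. The other two roots of
  $P_{x_1}$ are $0$ and $\pm v$, which do not lie in $C$. By (b), the real quadratic form
  $F(x_1,x_2,-)$ has then no real root, so its roots are simple and do not lie in $C$.
\end{proof}

\begin{theorem}
  \label{thm:main}
  For every $m\geq1$ there is a real surface of degree $2m$ in $\pp^3$ with exactly
  \begin{displaymath}
    2m^2(m-1)+\binom{m-1}{3}
  \end{displaymath}
  complex singular points, all of which are real solitary nodes.
\end{theorem}
\begin{proof}
  Let $\varphi$ be the function of Proposition~\ref{prop:zolotarev} for $\eps=\sqrt v$, and
  let $X$ and $Y$ be the surfaces \eqref{eq:surfaces}. For $y\in(\pp^1)^3$ put
  $x_i=\varphi(y_i)$, and let $T$ be the set of indices $i$ for which $y_i$ is a critical
  point of $\varphi$. Then $x_i\in C$ for $i\in T$. By the chain rule, $y$ is a singular
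  point of $Y$ if and only if $F(x)=0$ and $\partial_jF(x)=0$ for all $j\notin T$. By
  \eqref{eq:sizes}, the points $\pm2$ are interior to $I$ and the points $0,\pm v,\pm w$ are
  interior to $J$. So each of them has $m$ preimages, all real and non-critical. We go through
  the cases of Proposition~\ref{prop:list}.

  If $T$ is empty, $y$ is singular exactly when $x$ is a permutation of $\pm(2,2,-w)$. Then
  $y$ is real and $y\mapsto x$ is a real local isomorphism. By Lemma~\ref{lem:double}, $y$ is
  a solitary node.

  If $T$ has one element, say $T=\set1$, then $y$ is singular exactly when $x=\pm(1,0,v)$ or
  $x=\pm(1,v,0)$. Again $y$ is real. By the symmetries of $F$ it is enough to consider
  $x=(1,0,v)$. In real local coordinates the equation of $Y$ is
  $F(1+\xi_1^2,\xi_2,v+\xi_3)$. Its quadratic part is the sum of
  $\partial_1F(x)\,\xi_1^2$ and the quadratic part of $F(1,\xi_2,v+\xi_3)$. It is positive
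  definite by Lemma~\ref{lem:face}.

  If $T$ has two elements, $y$ is not singular.

  If $T=\set{1,2,3}$, then $y$ is real, and it is singular exactly when $x\in\set{\pm\eps}^3$.
  In real local coordinates we have $\varphi=x_i(1-\xi_i^2/\eps)$ near $y_i$. The quadratic
  part of the equation of $Y$ is therefore
  \begin{displaymath}
    -\frac1\eps\sum_{i=1}^3x_i\,\partial_iF(x)\,\xi_i^2,
  \end{displaymath}
  which is negative definite by Lemma~\ref{lem:cube}.

  So all the singular points of $Y$ are solitary nodes. By Lemma~\ref{lem:descent} the same
  is true of $X$, and its singular points correspond to the unordered triples of distinct
  points $\set{y_1,y_2,y_3}$ of the three types above. For the first type we choose a sign,
  two preimages of $\pm2$ and one of $\mp w$, which gives $2\binom m2m=m^2(m-1)$ triples. For
  the second we choose one of the $m-1$ critical points with value $\pm1$, a preimage of $0$,
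  and a preimage of $\pm v$ with the sign of that critical value. This gives $m^2(m-1)$
  triples. For the third we choose three of the $m-1$ critical points with value $\pm\eps$,
  which gives $\binom{m-1}3$ triples.
\end{proof}

\begin{corollary}
  We have $\sigma(d)\geq\frac{13}{48}d^3-\frac34d^2+\frac{11}{12}d-1$ for even $d$, and
  \begin{displaymath}
    \liminf_{d\ra\infty}\frac{\sigma(d)}{d^3}\geq\frac{13}{48}.
  \end{displaymath}
\end{corollary}
\begin{proof}
  For even $d$ put $m=d/2$ in the theorem. For odd $d$, take the union of the surface of
  degree $d-1$ with a real plane that avoids its nodes.
\end{proof}

\begin{remark}
  The surfaces used in odd degree have a double curve. If one admits only surfaces whose
  singularities are all solitary nodes, our bound is proved for even degrees only.
\end{remark}

\section{An example: a sextic with 36 solitary nodes}

In degrees $6$, $8$, $10$ and $12$ the theorem gives $36$, $97$, $204$ and $370$ solitary
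nodes. For $m=3$ there are no nodes of the third type, so Lemma~\ref{lem:cube} is not needed
and we can work over $\qq$.

\vspace{\baselineskip}\noindent{\bf The ellipsoid.} We take $\eta=11$, for which
Lemmas~\ref{lem:face} and~\ref{lem:double} hold with $v=\frac14$ and $w=\frac25$. The
quadratic form is
\begin{displaymath}
  Q(p)=\frac{p_0^2}{16}+\frac{(p_0+p_2)^2}{15}+\frac{(p_1-11p_3)^2}{129}-p_3^2.
\end{displaymath}

\vspace{\baselineskip}\noindent{\bf The function.} We take the odd function
\begin{displaymath}
  \varphi(y)=\frac{6y^3-4y}{7y^2-5}=1+\frac{(y-1)^2(6y+5)}{7y^2-5}.
\end{displaymath}
It has three real zeros, and it has the local form $\pm(1+\xi^2)$ at $y=\pm1$. For $x>0$ the
cubic $6y^3-4y-x(7y^2-5)$ is positive at $y=0$. It is negative at $y=\frac23$ if
$x<\frac8{17}$, and at $y=1$ if $x>1$. Hence each of the values $\pm\frac14$, $\pm\frac25$
and $\pm2$ has three distinct real preimages.

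\vspace{\baselineskip}\noindent{\bf The nodes.} The local computations in the proof of
Theorem~\ref{thm:main} apply to the sextic $Q\circ\Phi=0$. It has a solitary node at each of
the $9$ cubics whose roots are two distinct points of $\varphi^{-1}(2)$ and a point of
$\varphi^{-1}(-\frac25)$. It has another at each of the $9$ cubics whose roots are $1$, a
point of $\varphi^{-1}(0)$ and a point of $\varphi^{-1}(\frac14)$. Changing the signs of all
the roots gives $18$ more.

\end{document}
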